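\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Olivier's condition and descent of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an injective morphism of commutative rings satisfying Olivier's condition $(O)$ need not descend flatness. This happens in every characteristic, even for the normalization of a domain. We also prove that descent does hold under a finitely generated form of the condition, which is stable under arbitrary base change.
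\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note settles a problem on the descent of flatness along non-flat morphisms, which goes back to the work of Olivier and of Raynaud and Gruson (\cite{Ol70,Ol73}, \cite[Seconde partie, \S 1]{RG}). If an injective morphism of commutative rings $A\to B$ descends flatness, then it also descends nullity: $M\otimes_AB=0$ forces $M=0$. The problem is whether the converse holds, possibly after replacing descent of nullity by Olivier's stronger condition $(O)$, which asks that $\Hom_A(B,Q)\neq 0$ for every non-zero $A$-module $Q$. We show that the answer is negative in both forms. Over any field $k$, there is a domain whose normalization is a polynomial ring over $k$ in countably many variables, and whose normalization morphism satisfies $(O)$ without descending flatness (see Theorem \ref{tdomain}). There is also an example in which $A$ has a single prime ideal (see Theorem \ref{tkoszul}).

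The closest earlier results are all positive. Flatness descends along pure morphisms, by \cite{Ol70}. It descends along finite injective morphisms, by \cite{Fe69} and \cite[Seconde partie, 1.2.4]{RG}. When $A$ is noetherian the converse above is true. Raynaud and Gruson asked in \cite[Seconde partie, 1.4.3]{RG} whether integral extensions of noetherian rings descend flatness. Ohi proved that this is equivalent to the direct summand conjecture (\cite{Ohi}), which is now a theorem of Andr\'e (\cite{An}). For arbitrary rings we know of no earlier counterexample to the converse, in either form. Our examples are integral extensions, so they also show that in Andr\'e's result the noetherian hypothesis cannot be replaced by $(O)$.

Section 1 introduces \emph{trace filtrations}, which are explicit witnesses for $(O)$. In \S 2 we take for $A$ the ring of even cycles of a commutative differential algebra. The differential provides a trace filtration of length two, and an infinite non-vanishing product of homology classes provides a module for which descent fails. In \S 3 we pinch a polynomial ring along this example to obtain an extension of domains. Section 4 contains the positive result: an injective morphism with a trace filtration by \emph{finitely generated} ideals descends flatness. As a consequence, the theorem on integral extensions of noetherian rings survives every base change, noetherian or not, once the kernel is divided out (see Corollary \ref{cuniv}). The last section concerns algebras of finite type, for which we do not know the answer.

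\section{Nakayama conditions}

\subsection{Three properties of a morphism}

Rings are commutative and unital, except for the graded rings of \S 2. For a morphism $A\to B$ and an ideal $J\subset B$, we write $J\cap A$ for the inverse image of $J$. The ideals of $A$ of this form are called \emph{contracted}. They are the ideals $\fd$ with $\fd B\cap A=\fd$.

\begin{df}
A morphism of rings $u:A\to B$
\begin{enumerate}
\item \emph{descends flatness} if every $A$-module $M$ such that $M\otimes_AB$ is flat over $B$ is flat over $A$;
\item \emph{descends nullity} if every $A$-module $M$ such that $M\otimes_AB=0$ is zero;
\item \emph{satisfies $(O)$} if every $A$-module $Q$ such that $\Hom_A(B,Q)=0$ is zero.
\end{enumerate}
\end{df}

Morphisms with the last two properties are also known as \emph{Nakayama} and \emph{strongly Nakayama} morphisms. Property (3) implies (2), because
$$\Hom_A(B,\Hom_\ZZ(M,\QQ/\ZZ))\simeq \Hom_\ZZ(M\otimes_AB,\QQ/\ZZ).$$
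When $u$ is injective, (1) implies (2) as well, because a flat module $M$ then embeds in $M\otimes_AB$.

\subsection{Trace filtrations}

\begin{df}\label{dtrace}
A \emph{trace filtration of length $r$} for $u:A\to B$ is a chain of ideals
$$0=\fa_0\subset\fa_1\subset\dots\subset\fa_r=A$$
such that, for every $1\leq i\leq r$ and every $a\in\fa_i$, there is an $A$-linear map $\varphi:B\to A/\fa_{i-1}$ sending $1$ to the class of $a$.
\end{df}

The elements $a$ for which such a $\varphi$ exists form an ideal containing $\fa_{i-1}$. It is therefore enough to check the condition on generators of $\fa_i/\fa_{i-1}$.

\begin{lem}\label{ltrace}
Let $(\fa_i)$ be a trace filtration for $u:A\to B$.
\begin{enumerate}
\item For every $A$-algebra $A'$, the ideals $\fa_iA'$ form a trace filtration for $A'\to A'\otimes_AB$.
\item The morphism $u$ satisfies $(O)$.
\end{enumerate}
\end{lem}

\textit{Proof.} For (1), tensor the maps $\varphi$ with $A'$. For (2), let $Q\neq0$, and let $i$ be the largest index such that some non-zero $q\in Q$ is killed by $\fa_i$. Then $i<r$, and $aq\neq0$ for some $a\in\fa_{i+1}$. Choose $\varphi:B\to A/\fa_i$ with $\varphi(1)=a$. The map $b\mapsto\varphi(b)q$ is a non-zero element of $\Hom_A(B,Q)$. \hfill $\Box$ \\

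A morphism with a trace filtration of length one has an $A$-linear retraction. It is then pure, and descends flatness. We shall see that length two is already enough for descent to fail.

\section{Cycles of a mixed algebra}

By a \emph{mixed algebra} we mean a $\ZZ/2$-graded ring $K=K^+\oplus K^-$, in which even elements are central and odd elements have square zero, together with an odd additive map $d:K\to K$ such that
$$d^2=0,\qquad d(ab)=d(a)\,b+(-1)^{|a|}a\,d(b).$$
We put
$$A=K^+\cap\ker d,\qquad \fm=d(K^-),\qquad Z^-=K^-\cap\ker d,\qquad H^-=Z^-/d(K^+).$$
Then $A$ is a subring of the commutative ring $K^+$. The map $d$ is $A$-linear, so $\fm$ is an ideal of $A$. This ideal kills $H^-$, since $d(\theta)\zeta=d(\theta\zeta)$ for $\theta\in K^-$ and $\zeta\in Z^-$. We consider the injective morphism
$$u_K:A\longrightarrow B:=K^+\times A/\fm,\qquad a\mapsto(a,\,a\bmod\fm).$$

\begin{lem}\label{lmixed}
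The chain $0\subset\fm\subset A$ is a trace filtration for $u_K$.
\end{lem}

\textit{Proof.} For $\theta\in K^-$, the map $B\to A$ given by $(b,\bar a)\mapsto d(\theta b)$ is $A$-linear and sends $1$ to $d\theta$. The second projection $B\to A/\fm$ sends $1$ to $1$. \hfill $\Box$ \\

Given a sequence $z_1,z_2,\dots$ in $A$, we form, as in \cite{Ba}, the flat $A$-module
$$F=\colim\bigl(A\xrightarrow{\,z_1\,}A\xrightarrow{\,z_2\,}A\xrightarrow{\,z_3\,}\cdots\bigr).$$
For any $A$-module $N$, the module $N\otimes_AF$ is the colimit of the same diagram with $N$ in place of $A$. In particular $N\otimes_AF=0$ if every $z_n$ kills $N$.

\begin{prop}\label{pmixed}
Assume that
\begin{enumerate}
\item[(a)] every $z_n$ lies in $\fm K^+\cap A$;
\item[(b)] there is $\zeta\in Z^-$ such that $\zeta z_1\cdots z_n\notin d(K^+)$ for all $n$.
\end{enumerate}
Let $M=\fm\otimes_AF$. Then the inclusion $M\subset K^+\otimes_AF$ induces an isomorphism
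$$M\otimes_AB\simeq K^+\otimes_AF,$$
where $B$ acts on the target through its first factor. This $B$-module is flat, whereas the $A$-module $M$ is not flat.
\end{prop}

\textit{Proof.} We compute $M\otimes_AB$ one factor at a time. By (a), we can write $z_n=\sum_jm_jb_j$ with $m_j\in\fm$ and $b_j\in K^+$. For $\theta\in K^-$ this gives
$$z_n\,d\theta=d(z_n\theta)=\sum_jm_j\,d(b_j\theta)\in\fm^2.$$
So every $z_n$ kills $\fm/\fm^2$, and
$$M\otimes_AA/\fm=(\fm/\fm^2)\otimes_AF=0.$$

Next consider the multiplication map $\mu:\fm\otimes_AK^+\to K^+$, which is $K^+$-linear. Its cokernel is killed by $\fm$. So is its kernel, because $m\xi=m\otimes\mu(\xi)$ for all $m\in\fm$ and $\xi\in\fm\otimes_AK^+$. Being $K^+$-modules, the kernel and the cokernel are killed by $\fm K^+$, hence by every $z_n$. Since $F$ is flat, $\mu$ induces an isomorphism $M\otimes_AK^+\simeq K^+\otimes_AF$. This proves the first assertion. The module $K^+\otimes_AF$ is flat over $K^+$, which is a direct factor of $B$, so it is flat over $B$.

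Suppose now that $M$ is flat over $A$. Tensoring the exact sequence $0\to Z^-\to K^-\xrightarrow{d}\fm\to0$ with $F$, we get an exact sequence
$$0\longrightarrow Z^-\otimes_AF\longrightarrow K^-\otimes_AF\longrightarrow M\longrightarrow0.$$
As $\Tor_1^A(M,A/\fm)=0$, the map
$$(Z^-/\fm Z^-)\otimes_AF\longrightarrow(K^-/\fm K^-)\otimes_AF$$
is injective. Its target is zero, since $z_nK^-\subset\fm K^+K^-=\fm K^-$. Its source is therefore zero, and so is the quotient $H^-\otimes_AF$ of its source. The class of $\zeta$, placed in the first term of the diagram computing $H^-\otimes_AF$, must then vanish at some finite stage. This contradicts (b). \hfill $\Box$ \\

It remains to find a mixed algebra in which (a) and (b) hold.

\begin{thm}\label{tkoszul}
For every field $k$, there is an integral extension of $k$-algebras $A\subset B$, where $A$ has a single prime ideal, which has a trace filtration of length two and does not descend flatness. In particular, it satisfies $(O)$ and descends nullity.
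\end{thm}

\textit{Proof.} Let $R=k[x_0,x_1,x_2,\dots]/(x_0^2,x_1^2,x_2^2,\dots)$, and let $K$ be the Koszul complex of $R$ on the $x_i$. Thus $K$ is the exterior algebra over $R$ on odd generators $e_0,e_1,e_2,\dots$, and $d$ is the $R$-linear derivation with $de_i=x_i$. A basis of $K$ over $k$ is given by the monomials $x_Se_T$, where $S$ and $T$ are finite sets of indices. Each $x_ie_i$ is a cycle, since $x_i^2=0$. We set
$$\zeta=x_0e_0,\qquad z_n=(x_{2n-1}e_{2n-1})(x_{2n}e_{2n})\quad(n\geq1).$$
The even cycle $z_n$ is the product of $x_{2n-1}=de_{2n-1}\in\fm$ with $x_{2n}e_{2n-1}e_{2n}\in K^+$. This is condition (a).

To check (b), grade $K$ by the free abelian group on symbols $\epsilon_i$, giving both $x_i$ and $e_i$ the weight $\epsilon_i$. The differential preserves weights. For $S=\{0,\dots,2n\}$ we have $\zeta z_1\cdots z_n=x_Se_S$, and this monomial spans the whole component of weight $2\sum_{i\in S}\epsilon_i$. That component contains no non-zero even element, so $x_Se_S\notin d(K^+)$.

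By Lemma \ref{lmixed} and Proposition \ref{pmixed}, the morphism $u_K$ has a trace filtration of length two and does not descend flatness. Finally, every element of $K^+$ is the sum of a scalar and a nilpotent element. Hence $A$ has a single prime ideal, and $K^+\times A/\fm$ is integral over $A$. \hfill $\Box$

\begin{rmk}
\emph{Keeping only finitely many of the $x_i$ and $e_i$, we get finite extensions of artinian rings. They descend flatness by \cite{Fe69}, and $u_K$ is their filtered colimit. Descent of flatness is thus lost in the colimit, although the trace filtrations have the same length at every stage and pass to the colimit.}
\end{rmk}

\section{Pinching a polynomial ring}

The rings of Theorem \ref{tkoszul} have many nilpotent elements, and $B$ is a product. Neither feature is essential. We remove both by pinching, in the sense of Ferrand (\cite{Fe03}), and check by hand the one property of patched modules that we need.

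\begin{thm}\label{tdomain}
Let $k$ be a field and $P$ the polynomial ring over $k$ in countably many variables. There exist a $k$-subalgebra $A'\subset P$ and an $A'$-submodule $M'$ of the fraction field of $P$ such that
\begin{enumerate}
\item $P$ is the normalization of $A'$;
\item $A'\to P$ has a trace filtration of length three, and so satisfies $(O)$;
\item $M'\otimes_{A'}P$ is flat over $P$, but $M'$ is not flat over $A'$.
\end{enumerate}
\end{thm}

\textit{Proof.} We keep $K$, $A\subset B$, $\fm$, $z_n$, $F$ and $M$ from the proof of Theorem \ref{tkoszul}. The algebra $B$ has countable dimension over $k$. Writing $P=k[t_1,t_2,\dots,s_1,s_2,\dots]$, we can thus choose a surjection of $k$-algebras $\pi:P\to B$ with $\pi(t_n)=(z_n,0)$ for all $n$. Put
$$\fc=\ker\pi,\qquad A'=\pi^{-1}(A).$$
Then $\fc$ is an ideal of both $P$ and $A'$, and $A'/\fc=A$.

As $B$ is not a domain, $\fc\neq0$, so $A'$ and $P$ have the same fraction field. For $p\in P$, choose a monic polynomial $f$ over $A'$ whose reduction modulo $\fc$ vanishes at $\pi(p)$. Then $f(p)\in\fc\subset A'$, so $p$ is integral over $A'$. Since $P$ is normal, this proves (1).

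For (2) we use the chain $0\subset\fc\subset\pi^{-1}(\fm)\subset A'$. If $\gamma\in\fc$, multiplication by $\gamma$ is an $A'$-linear map $P\to A'$ sending $1$ to $\gamma$. For the other two steps, compose $\pi$ with the maps of Lemma \ref{lmixed}.

To prove (3), consider the $P$-submodule
$$N=\bigcup_{n\geq0}\frac{1}{t_1\cdots t_n}\,P\;\simeq\;\colim\bigl(P\xrightarrow{\,t_1\,}P\xrightarrow{\,t_2\,}\cdots\bigr)$$
of the fraction field. It is flat over $P$. By the choice of $\pi(t_n)$, we have $N/\fc N\simeq K^+\otimes_AF$. By Proposition \ref{pmixed}, this module contains $M$ and is identified with $M\otimes_AB$. Let $M'\subset N$ be the inverse image of $M$. It is an $A'$-submodule, and we have an exact sequence
\begin{equation}\label{epinch}
0\longrightarrow\fc N\longrightarrow M'\longrightarrow M\longrightarrow0.
\end{equation}
The $P$-module $PM'$ contains $\fc N$ and maps onto $N/\fc N$, so $PM'=N$. It follows that $\fc M'=\fc PM'=\fc N$, and therefore $M'\otimes_{A'}A\simeq M$. Since $M$ is not flat over $A$, the module $M'$ is not flat over $A'$.

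We finally show that the surjection $\nu:M'\otimes_{A'}P\to N$ is injective. Let $\xi$ be in its kernel. The natural map
$$M\otimes_{A'}P=M\otimes_AB\longrightarrow N/\fc N$$
is an isomorphism, so $\xi$ maps to zero in $M\otimes_{A'}P$. By (\ref{epinch}) and the equality $\fc N=\fc M'$, we can write $\xi=\sum_j\gamma_jm_j\otimes p_j$, with $\gamma_j\in\fc$, $m_j\in M'$ and $p_j\in P$. Both $\gamma_j$ and $\gamma_jp_j$ lie in $A'$, so
$$\xi=\sum_jm_j\otimes\gamma_jp_j=\Bigl(\sum_j\gamma_jp_jm_j\Bigr)\otimes1.$$
The element in parentheses is $\nu(\xi)=0$. Thus $M'\otimes_{A'}P\simeq N$ is flat over $P$. \hfill $\Box$

\section{Finitely generated trace filtrations}

The ideal $\fm$ of our example is not finitely generated. The next theorem shows that this is unavoidable.

\begin{thm}\label{tpos}
An injective morphism of rings $u:A\to B$ descends flatness in each of the following cases.
\begin{enumerate}
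\item It has a trace filtration by finitely generated ideals.
\item It satisfies $(O)$, and the contracted ideals of $A$ satisfy the ascending chain condition. The latter holds if $A$ or $B$ is noetherian.
\end{enumerate}
\end{thm}

For $A$ noetherian this is the classical result recalled in the introduction. The proof below does not use it. \\

\textit{Proof.} Fix an $A$-module $M$ such that $M\otimes_AB$ is flat over $B$. We say that $M$ is \emph{flat modulo} an ideal $\fa$ if $M/\fa M$ is flat over $A/\fa$. It is then flat modulo every larger ideal.

A \emph{relation} is a pair $(\rho,x)$, where $x$ is a finite column of elements of $M$ and $\rho$ is a finite matrix over $A$ with $\rho x=0$. It is \emph{trivial modulo $\fa$} if $x=Uy$, for some column $y$ of elements of $M$ and some matrix $U$ over $A$ such that $\rho U$ has entries in $\fa$. The equational criterion \cite[Thm.~7.6]{Ma} states that a module is flat if and only if all its relations are trivial modulo $0$.

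\begin{lem}\label{lmod}
The module $M$ is flat modulo $\fa$ if and only if all its relations are trivial modulo $\fa$.
\end{lem}

\textit{Proof of Lemma \ref{lmod}.} Suppose that $M$ is flat modulo $\fa$, and let $\rho x=0$. The criterion over $A/\fa$ gives $x=U_1y_1+U_2y_2$, where $\rho U_1$ and $U_2$ have entries in $\fa$. The block matrix $U=(U_1\ U_2)$ then has the required property. Conversely, a relation of $M/\fa M$ lifts to an equality $\rho x=\sigma x'$, where $\sigma$ has entries in $\fa$. This is a relation of $M$ on the column formed by $x$ and $x'$. If it is trivial modulo $\fa$, then $x=Uy$ and $x'=U'y$ with $\rho U-\sigma U'\equiv0$, and so $\rho U\equiv0$, modulo $\fa$. \hfill $\Box$

\begin{lem}\label{lB}
For every relation $(\rho,x)$, there are a relation $(\rho',y)$, a matrix $U$ over $A$ and a matrix $H$ over $B$ such that
$$x=Uy,\qquad\rho U=\rho H\rho'.$$
\end{lem}

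\textit{Proof of Lemma \ref{lB}.} By flatness over $B$, we have $x\otimes1=Vw$, for a column $w$ in $M\otimes_AB$ and a matrix $V$ over $B$ with $\rho V=0$. Choose a free $A$-module $L$ and a surjection $L\to M$, with kernel $L_1$. Lift the entries of $x$ to $L$ and those of $w$ to $L\otimes_AB$. The coordinates of these lifts form the rows of a matrix $U$ over $A$ and of a matrix $W$ over $B$. The rows of $U-VW$ lie in the kernel of $L\otimes_AB\to M\otimes_AB$, which is generated over $B$ by $L_1$. Hence $U-VW=H\rho'$, where $H$ is a matrix over $B$ and $\rho'$ has finitely many rows, all in $L_1$. Only finitely many basis vectors of $L$ are involved, and we let $y$ be the column of their images in $M$. Then $x=Uy$ and $\rho'y=0$. Multiplying $U-VW=H\rho'$ by $\rho$ gives the last equality. \hfill $\Box$ \\

The next lemma extends a fact used in the classical proofs of finite descent, namely that flatness modulo a nilpotent ideal, together with flatness over $B$, implies flatness.

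\begin{lem}\label{lprod}
Let $\fd$ be a contracted ideal, and suppose that $M$ is flat modulo $\fa$. Suppose also that, for every finitely generated ideal $\fa'\subset\fa$, there is an ideal $\fb$ such that $\fa'\fb\subset\fd$ and $M$ is flat modulo $\fb$. Then $M$ is flat modulo $\fd$.
\end{lem}

\textit{Proof of Lemma \ref{lprod}.} Let $\rho x=0$. By Lemma \ref{lmod} we can write $x=U_0x'$, where the entries of $E=\rho U_0$ generate an ideal $\fa'\subset\fa$. Let $\fb$ be given by the hypothesis. Lemma \ref{lB}, applied to the relation $(E,x')$, gives
$$x'=U_1y,\qquad\rho'y=0,\qquad EU_1=EH\rho'.$$
We then write $y=U_2y'$, where $\rho'U_2$ has entries in $\fb$. Now $x=U_0U_1U_2y'$, and the matrix
$$\rho U_0U_1U_2=E\,H\,(\rho'U_2)$$
has entries in $\fa'\fb B\cap A\subset\fd$. We conclude by Lemma \ref{lmod}. \hfill $\Box$

\begin{lem}\label{lstep}
Let $\varphi:B\to A$ be $A$-linear, and let $c=\varphi(1)$. If $M$ is flat modulo $cB\cap A$, then $M$ is flat.
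\end{lem}

\textit{Proof of Lemma \ref{lstep}.} Put $\fd_n=c^nB\cap A$. These ideals are contracted and $\fd_1\fd_n\subset\fd_{n+1}$. By Lemma \ref{lprod} and induction, $M$ is flat modulo every $\fd_n$.

Assume first that $c$ is not a zero divisor in $B$. If $a=c^3b$ lies in $A$, then $ca=\varphi(a)=c^3\varphi(b)$, so $a\in c^2A$. Thus $\fd_3\subset c^2A$, and $M$ is flat modulo $c^2A$. Moreover, for $m\in M$,
\begin{equation}\label{etors}
c^2m=0\quad\Longrightarrow\quad cm=0.
\end{equation}
Indeed, $c$ acts injectively on the flat $B$-module $M\otimes_AB$, so $m\otimes1=0$, and we apply $\mathrm{id}_M\otimes\varphi$.

Let $(\rho,x)$ be a relation, and take $\rho',y,U,H$ as in Lemma \ref{lB}. Applying $\varphi$ to the entries of $\rho U=\rho H\rho'$ gives
$$c\,\rho U=\rho\,\varphi(H)\,\rho'.$$
Write $y=U'y'$ with $\rho'U'=c^2E$, for a matrix $E$ over $A$. Then $c^2Ey'=0$, so $cEy'=0$ by (\ref{etors}). The matrix $U''=UU'-c\,\varphi(H)E$ therefore satisfies $x=U''y'$. It also satisfies
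$$c\,\rho U''=\rho\,\varphi(H)\,\rho'U'-c^2\rho\,\varphi(H)E=0,$$
whence $\rho U''=0$. This proves that $M$ is flat.

In general, let $T\subset B$ be the ideal of elements killed by a power of $c$, and let $\ft=T\cap A$. Since $\varphi(T)\subset\ft$, the map $\varphi$ induces a linear map $B/T\to A/\ft$ sending $1$ to $c$. The element $c$ is not a zero divisor in $B/T$, and $(cB+T)\cap A$ contains $\fd_1$. The first case thus applies to the extension $A/\ft\subset B/T$ and the module $M/\ft M$. So $M$ is flat modulo $\ft$. A finitely generated ideal contained in $\ft$ is killed by some $c^n$, hence by $\fd_n$. As $u$ is injective, the zero ideal is contracted, and Lemma \ref{lprod} with $\fa=\ft$ and $\fd=0$ shows that $M$ is flat. \hfill $\Box$ \\

We return to the theorem. In case (1), by adding generators one at a time, we may assume that the trace filtration has the form $\fa_i=(c_1,\dots,c_i)$ for $0\leq i\leq r$. We argue by induction on $r$. If $r=0$, then $A=0$. Otherwise, let $A_1=A/(c_1B\cap A)$. The morphism $A_1\to A_1\otimes_AB=B/c_1B$ is injective. By Lemma \ref{ltrace}, the images of $c_2,\dots,c_r$ define a trace filtration for it, of the same form and of length $r-1$. Thus $M$ is flat modulo $c_1B\cap A$, and Lemma \ref{lstep} shows that $M$ is flat.

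In case (2), suppose that $M$ is not flat, and choose a contracted ideal $\fd$ which is maximal among those modulo which $M$ is not flat. The morphism $A/\fd\to B/\fd B$ is injective and still satisfies $(O)$, so we may assume that $\fd=0$. Then $M$ is flat modulo every non-zero contracted ideal. Since $A\neq0$, condition $(O)$ provides a linear map $\psi:B\to A$ and an element $b_0\in B$ with $c=\psi(b_0)\neq0$. Lemma \ref{lstep}, applied to $\varphi(b)=\psi(b_0b)$, shows that $M$ is flat, a contradiction.

Finally, $\fd\mapsto\fd B$ is injective and increasing on contracted ideals. This gives the chain condition when $B$ is noetherian. \hfill $\Box$ \\

The hypothesis in case (1) is stable under every base change. This has the following consequence, in which the algebra $A$ is arbitrary.

\begin{cor}\label{cuniv}
Let $A_0$ be a noetherian ring, and let $A_0\to B_0$ be a morphism which descends nullity, for instance an integral extension. Let $A$ be any $A_0$-algebra, and let $\overline A$ be its image in $B=A\otimes_{A_0}B_0$. Then $\overline A\to B$ descends flatness.
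\end{cor}

\textit{Proof.} An integral extension of a noetherian ring descends flatness by \cite{Ohi} and \cite{An}, so it does descend nullity. Since $B=\overline A\otimes_{A_0}B_0$, we may assume that $A=\overline A$.

Let $S$ be the completion of the local ring of $A_0$ at a prime $\fp$, and put $B_S=S\otimes_{A_0}B_0$. The morphism $S\to B_S$ descends nullity, because $N\otimes_SB_S=N\otimes_{A_0}B_0$ for every $S$-module $N$. Let $I$ be the injective hull of the residue field of $S$. For a proper ideal $\fa\subset S$, the module $N=\Hom_S(S/\fa,I)$ is non-zero, and Matlis duality \cite[Thm.~18.6]{Ma} gives $S/\fa\simeq\Hom_S(N,I)$. Therefore
$$\Hom_S(B_S,S/\fa)\simeq\Hom_S(B_S\otimes_SN,I)\neq0.$$
As in the proof above, some $\varphi:B_S\to S/\fa$ then has $\varphi(1)\neq0$, and we can enlarge $\fa$ by a lift of $\varphi(1)$. Starting from $\fa=0$, this process reaches the unit ideal in finitely many steps, since $S$ is noetherian. It produces a trace filtration for $S\to B_S$ by finitely generated ideals.

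Now let $M$ be an $A$-module such that $M\otimes_AB$ is flat. The morphism $A\otimes_{A_0}S\to B\otimes_{A_0}S$ is a base change of $S\to B_S$, and it is injective because $S$ is flat over $A_0$. By Lemma \ref{ltrace} and Theorem \ref{tpos}, $M\otimes_{A_0}S$ is flat over $A\otimes_{A_0}S$. For every $A$-module $Q$ we get $\Tor_1^A(M,Q)\otimes_{A_0}S=0$. By faithful flatness, $\Tor_1^A(M,Q)$ vanishes after localization at $\fp$. As $\fp$ is arbitrary, $M$ is flat. \hfill $\Box$

\section{Towards algebras of finite type}

Finite injective morphisms descend flatness over any ring, whereas the algebras of Theorems \ref{tkoszul} and \ref{tdomain} need infinitely many generators. Our results leave the intermediate case undecided.

\begin{quest}
Does every injective morphism of finite type which satisfies $(O)$ descend flatness?
\end{quest}

\begin{rmk}
\emph{One cannot obtain a counterexample from \S 2 by replacing $K^+$ with a subalgebra $C=A[b_1,\dots,b_r]$. Indeed, let $z=\sum_jd(\theta_j)\beta_j$ be a cycle, with $\theta_j\in K^-$ and $\beta_j\in C$. Then $z$ differs by a boundary from the cycle $\sum_j\theta_j\,d\beta_j$. The latter lies in the ideal $J$ of $K$ generated by the odd elements $db_1,\dots,db_r$, and $J^{r+1}=0$. So every product of $r+1$ elements of $\fm C\cap A$ is a boundary, and condition (b) of Proposition \ref{pmixed} fails.}
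\end{rmk}

\begin{thebibliography}{Ohi96}

\bibitem[An18]{An}
Yves Andr\'e.
\newblock La conjecture du facteur direct.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 127:71--93, 2018.

\bibitem[Ba60]{Ba}
Hyman Bass.
\newblock Finitistic dimension and a homological generalization of semi-primary rings.
\newblock {\em Trans. Amer. Math. Soc.}, 95:466--488, 1960.

\bibitem[Fe69]{Fe69}
Daniel Ferrand.
\newblock Descente de la platitude par un homomorphisme fini.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 269:946--949, 1969.

\bibitem[Fe03]{Fe03}
Daniel Ferrand.
\newblock Conducteur, descente et pincement.
\newblock {\em Bull. Soc. Math. France}, 131(4):553--585, 2003.

\bibitem[Ma86]{Ma}
Hideyuki Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge University Press, 1986.

\bibitem[Ohi96]{Ohi}
Takeo Ohi.
\newblock Direct summand conjecture and descent for flatness.
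\newblock {\em Proc. Amer. Math. Soc.}, 124(7):1967--1968, 1996.

\bibitem[Ol70]{Ol70}
Jean-Pierre Olivier.
\newblock Descente par morphismes purs.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 271:821--823, 1970.

\bibitem[Ol73]{Ol73}
Jean-Pierre Olivier.
\newblock Descente de quelques propri\'et\'es \'el\'ementaires par morphismes purs.
\newblock {\em An. Acad. Brasil. Ci.}, 45:17--33, 1973.

\bibitem[RG71]{RG}
Michel Raynaud and Laurent Gruson.
\newblock Crit\`eres de platitude et de projectivit\'e. Techniques de ``platification'' d'un module.
\newblock {\em Invent. Math.}, 13:1--89, 1971.

\end{thebibliography}

\end{document}
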